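# Bounds on the activation energy of a simple topological glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cellular model of Aste and Sherrington, a two-dimensional froth evolving by T1 moves with an energy quadratic in the topological charges. Davison and Sherrington fitted its relaxation time numerically by an offset Arrhenius law with activation energy 2.85. We prove that, at low temperature and for all sufficiently large systems, the relaxation time lies between constant multiples of $\beta^{-5}e^{5\beta/2}$ and $e^{4\beta}$. This excludes a Vogel-Fulcher or mode-coupling divergence at positive temperature. It also shows that the activation energy is strictly greater than 2, the barrier for moving an isolated defect. No independence of the defects is assumed. The exact activation energy remains undetermined.

## 1 Introduction

The topological froth of Aste and Sherrington [1] is one of the simplest models to show glassy dynamics. Davison and Sherrington [2] simulated its equilibrium charge correlations for inverse temperatures $\beta\le4$. They found two-step relaxation, with a relaxation time described by $t_r=3.13+0.0195\,e^{2.85\beta}$. Vogel-Fulcher and mode-coupling forms, diverging near $T=0.2$, fitted part of the range. Such data cannot establish which law survives at low temperature in a large system.

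Later work has interpreted the slow dynamics in terms of defects. An isolated pentagon or heptagon moves by emitting a pentagon-heptagon pair, at an energy cost of 2. This suggests a slow timescale $e^{2\beta}$, the value associated with the froth and its lattice analogues in [3, 4]. The zero-energy moves were catalogued by Kownacki [5]. Eckmann and Younan [6] stressed, for a two-colour variant, that the pairs walk along one-dimensional paths, and estimated the decay of correlations by treating defects as independent. Rigorous results for kinetically constrained lattice models [7] rely on a product equilibrium measure. The froth has no such measure, because its defects determine the geometry in which they move.

The aim of this paper is to bound the relaxation time of the froth itself, uniformly in its size. The main result is the lower bound, which shows that one-dimensional motion raises the activation energy above 2.

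Several tools are borrowed. We view triangulations as flat cone surfaces, following Thurston [8]. Our count of them adapts the treatment of long cylinders by Masur and Smillie [9], and the disjoint neighbourhoods of tree edges of Gilbert and Pollak [10]. We adjust the number of cells by a pattern argument of Kesten's type [11]. The upper bound uses the method of paths [12].

## 2 The Model

We work with the triangulation $T$ of the torus dual to the froth. Its $N$ vertices are the cells, and both they and the $3N$ edges carry labels. As in [2], $T$ is admissible if it has no loops and every degree $n_i$ is at least 3. Multiple edges are allowed. The charge and energy are

$$q_i=6-n_i,\qquad E=\sum_i q_i^2 .$$

A cell with $q_i\ne0$ is a defect, and $k$ denotes the number of defects. A *unit defect* has $q_i=\pm1$. A *dimer* is an adjacent pentagon and heptagon.

A T1 move flips the diagonal $vx$ of a quadrilateral $vwxy$ to $wy$, with

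$$\Delta E=4-2(q_w+q_y-q_v-q_x).\tag{1}$$

We call a positive charge at $w$ or $y$, or a negative charge at $v$ or $x$, *helpful*. An edge is *active* if its flip is admissible and has $\Delta E\le0$. This requires at least two helpful units of charge. Following [5], an active edge is a *flipper* if $(q_v,q_x,q_w,q_y)$ is $(-1,-1,0,0)$ or $(0,0,1,1)$.

At each step an edge is chosen uniformly and, if the result is admissible, flipped with probability $(1+e^{\beta\Delta E})^{-1}$. Unit time is $N$ steps. Equilibrium is the Gibbs measure $\pi\propto e^{-\beta E}$ on admissible triangulations, with averages $\langle\cdot\rangle$. Each edge update is an orthogonal projection in $L^2(\pi)$, so the one-step operator satisfies $0\le P\le1$.

For observables $F=(F_i)$ and $G=(G_i)$, put $(F,G)=\langle\sum_iF_iG_i\rangle$. The Dirichlet form is

$$\mathcal D(F)=N\big(F,(1-P)F\big)=\frac12\sum_{T,e}\frac{\pi(T)}{3(1+e^{\beta\Delta E})}\sum_i\big(F_i(T^e)-F_i(T)\big)^2,\tag{2}$$

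where $T^e$ is $T$ with the edge $e$ flipped. The correlation function of [2], with numerator and denominator averaged separately, is

$$C(t)=(q,P^{Nt}q)/\|q\|^2 .\tag{3}$$

The relaxation time $t_r$ is the first time at which $C(t)<e^{-1}$.

Throughout, $c$ and $K$ are positive constants that may change between lines. They are independent of $\beta$ and $N$, as is anything called bounded. We take $N$ large first and then $\beta$ large, and write $\rho=e^{-\beta}$.

**Theorem.** *For all sufficiently large $\beta$ and all $N\ge N_0(\beta)$,*

$$1-C(t)\le o(1)+K\beta^5e^{-5\beta/2}\,t,\tag{4}$$

$$C(t)\le\tfrac16+o(1)+K\,(e^{4\beta}/t)^{1/2},\tag{5}$$

*where $o(1)\to0$ as $\beta\to\infty$, uniformly in $t$ and $N\ge N_0(\beta)$. Consequently*

$$c\,\beta^{-5}e^{5\beta/2}\le t_r\le K\,e^{4\beta}.\tag{6}$$

Although the model has no lengths, it is useful to make every triangle equilateral with unit side. The surface is then flat except at the defects. It develops locally onto the lattice $\mathbb L=\mathbb Z[\omega]$, where $\omega=e^{i\pi/3}$. Developing a closed path gives a lattice isometry, its holonomy. Since $1-\omega^{\pm1}=\omega^{\mp1}$, a lattice isometry that rotates by $\pm60^\circ$ has its fixed point in $\mathbb L$.

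Let $\Lambda_\sigma$ be the infinite cone with a single defect of charge $\sigma=\pm1$. It consists of $6-\sigma$ sectors with vertices $a+b\omega$, $a,b\ge0$. Let $D_r\subset\Lambda_\sigma$ be the union of the triangles whose vertices satisfy

$$a+b\le4r,\qquad 2a+b\le7r,\qquad a+2b\le7r .$$

Its boundary has alternately straight and zigzag sides, with the following properties.

- It lies within a bounded distance of a convex polygon, whose sides meet each radius at more than $73^\circ$.
- Its inner angles are $120^\circ$, $180^\circ$ or $240^\circ$.
- Any stretch of length at most $r$ uses at most two edge directions, $60^\circ$ apart.

A *frame* of size $r$ and sign $\sigma$ is an embedded closed disc in $T$ whose boundary has the same sequence of inner angles as that of $D_r$. The degrees of its boundary cells are unrestricted. The frame is *empty* if it is a copy of $D_r$, and the apex is then its centre.

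## 3 The Equilibrium State

We first show that the equilibrium state is a dilute gas of unit defects.

**Proposition 1.** *Let $r=o(e^{\beta/2})$. Outside an event whose probability is exponentially small in $N$,*

$$c\rho N\le k\le K\rho N,\qquad E-k=o(\rho N),\tag{7}$$

*and all but $o(\rho N)$ defects are centres of empty frames of size $r$.*

In the proof we count unlabelled triangulations and ignore factors polynomial in $N$.

**The partition function.** Stack lattice quadrilaterals with bottom $w_j$, top $w_{j+1}$, left side $z_j$ and right side $\theta_jz_j$. Here $\theta_j$ runs periodically through $1,\omega^{-1},1,\omega$. Closure requires

$$w_{j+1}-w_j=(\theta_j-1)z_j .$$

For even $j$ this says $w_{j+1}=w_j$, and for odd $j$ it determines $z_j\in\mathbb L$.

As a reference, take $w_j=W,W,2W,2W$ periodically and $z_j=W\omega$ for even $j$, with $W$ a large integer. In each period let the two values of $w$ and the two even $z_j$ vary within $W/100$ of the reference. Glue each left side to its right side, and close the stack into a torus. Each period contributes two pentagons, two heptagons, $O(W^2)$ cells and at least $cW^8$ choices.

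Use $n=\lfloor cN/W^2\rfloor$ periods. Fix $w_0=W+\omega$, which is primitive, and choose $z_0$ to make the number of cells exactly $N$. From any defect only boundedly many segments of length $O(W)$ lead to another defect, so a given triangulation arises at most $K^n$ times. Taking $W$ to be a large multiple of $e^{\beta/2}$, we obtain

$$Z\ge(cW^8e^{-4\beta})^n\ge e^{c\rho N}.\tag{8}$$

**A spanning tree.** Loewner's inequality [13] says that a torus of area $A$ has a non-contractible closed curve of length at most $(2A/\sqrt3)^{1/2}$. Hence $T$ has a non-contractible cycle of $O(\sqrt N)$ edges. Cut along it and cone off the two holes. The torus is recoverable with polynomially many choices, and the numbers of defects and of empty frames change by $o(N)$. We may therefore count spheres, at the cost of a factor $e^{o(N)}$.

Join the defects by a spanning tree of minimal length. Its edges are straight, and they do not cross, since uncrossing would shorten the tree. Let $e=ab$ be a tree edge of length $h$. No defect lies within distance less than $h/2$ of its midpoint, for such a defect would be closer than $h$ to both $a$ and $b$. The exponential map at the midpoint is thus a local isometry on the disc of radius $h/2$.

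No other tree edge $a'b'$, of length $h'$, comes within $h/20$ of the midpoint. If it did, it would contain a chord of the disc longer than $0.99h$. The ends of this chord could be paired with $a$ and $b$ by chords shorter than $0.75h$. After relabelling, both $d(a,a')$ and $d(b,b')$ would be less than $h'$, and one of these connections could replace $a'b'$ in the tree. It follows that the balls of radius $h/40$ about the midpoints of the tree edges are disjoint.

Call $e$ *thick* if the exponential map is injective on the disc of radius $h/20$, and *thin* otherwise. For a thin edge, consider an isometry identifying two points of that disc. It cannot be a proper rotation: its angle would be at least $60^\circ$, so its centre would lie where the map is locally injective. Two independent translations would close the surface into a flat torus. The identifications are therefore multiples of a single lattice vector $w$ with $|w|\le h/10$, which we call the *waist*.

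Let $z$ be the vector of the thin edge. Since $e$ is a shortest path, $|z/2\pm w|\ge|z|/2$, so the component of $z$ along $w$ is at most $|w|$.

Give a thick edge the *size* $h^2$, and a thin edge the size $h|w|$. The disjoint balls have areas at least $c$ times these sizes, so the sizes sum to $O(N)$. There are $O(s)$ possible vectors of size at most $s$, provided that for a thin edge the waist is known.

**The count.** Root the tree and cut along it. In the resulting flat polygon each edge appears as two sides, $z_e$ and $-\theta_ez_e$. Here $\theta_e=\omega^{\pm Q}$, where $Q$ is the total charge below $e$. The sphere is determined by the $z_e$, the $\theta_e$, the plane tree and a triangulation of the polygon by diagonals. The last three have at most $K^k$ possibilities.

The waist of a thin edge crosses the tree only once, so it joins the two copies of that edge within the polygon. Hence $\theta_e=1$ and

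$$\pm w_e=\sum_{e'\text{ below }e}(1-\theta_{e'})z_{e'} .\tag{9}$$

Only thick edges contribute to this sum. If their vectors are listed first, all the waists are known.

Now sum $\exp(-k\cdot\text{size}/N)$ over each listed vector in turn. Each sum is $O(N/k)$, and the sizes total $O(N)$. The number of triangulations with $k$ defects is therefore at most

$$e^{o(N)}(KN/k)^k.\tag{10}$$

If $s$ of the listed vectors have size $O(r^2)$, the bound gains a factor $(Kr^2k/N)^s$.

The total Boltzmann weight at given $k$ and $E$ is at most $e^{o(N)}(K\rho N/k)^ke^{-\beta(E-k)}$. Comparison with (8) proves (7). Comparison with the improved bound shows that only $o(\rho N)$ listed vectors can have size $O(r^2)$, because $r^2\rho\to0$.

**Crowded defects.** Let $v$ be a unit defect that is not the centre of an empty frame of size $r$. If another defect lies within distance $Kr$, then $v$ is an endpoint of a tree edge of size $O(r^2)$. We have just shown that such edges are rare.

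Otherwise there is a simple geodesic loop at $v$ of length at most $10r$. Its two angles at $v$ are multiples of $60^\circ$ with sum at most $420^\circ$, so one is at most $180^\circ$. An angle below $180^\circ$ would open a cone that closes within distance $10r$, forcing another defect there. The loop therefore bounds a long flat cylinder. The tree contains a shortest connection between the defects on the two sides of this cylinder. That edge ends at $v$ and is thin, with waist $O(r)$.

To see that these edges are also rare, we modify the list. Let $e$ be such an edge, with lower endpoint $u$. Apart from at most $E-k+o(N)$ cases, $q_u$ is not divisible by 6. Since $\theta_e=1$, some child edge $e'$ at $u$ then has $\theta_{e'}\ne1$. List $w_e$ in place of $z_{e'}$. Working upwards from the leaves, (9) recovers every omitted vector. The new entry has size $|w_e|^2=O(r^2)$, and the sizes still sum to $O(N)$. The improved bound applies again, and Proposition 1 follows. ∎

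The comparisons in the next section replace one disc by another containing a different number of cells. We now show that this difference can be ignored. Put

$$R=\lfloor e^{\beta/2}/\beta\rfloor .$$

A *pocket* is a triangle with three vertices of degree 8, enclosing three further cells arranged as in an octahedron. It is occupied if its innermost face contains a fourth cell, of degree 3, and vacant otherwise. The inner cells have energy 12 in either case. Filling or emptying one pocket affects no other. Let $U$ and $V$ count the vacant and occupied pockets, and call $T$ *balanced* if

$$U,V\ge\sqrt N,\qquad|\log(U/V)|\le100/R^2 .$$

**Lemma 2.** *For large $N$, the probability that $T$ is unbalanced is at most $e^{-90\beta}$.*

*Proof.* Slitting a flat region along $2a$ collinear edges and inserting a rhombus of side $a$ adds $a^2$ cells and energy 4. Removing such a rhombus, and gluing the two sides that meet at each acute corner, removes $a^2$ cells and adds energy 6. For $a=o(e^{\beta/2})$, Proposition 1 supplies $c\rho N$ empty frames in which to do either.

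In one such frame, remove a rhombus of side 4 and insert four vacant pockets and one occupied pocket in a fixed pattern. This preserves $N$ and costs bounded energy. If initially $U<\sqrt N$ or $V<\sqrt N$, it can be undone in only $O(\sqrt N)$ ways. The probability of that event therefore tends to zero as $N\to\infty$.

Next take $a=\lceil\sqrt\beta R\rceil$, and suppose $U,V\ge\sqrt N$ and $V/U>e^{100/R^2}$. Insert a rhombus and empty $a^2$ pockets. There are at least $c\rho N\binom V{a^2}$ ways of doing this, and $O(N)\binom{U+a^2}{a^2}$ ways of undoing it. For large $N$ the ratio of the binomials is at least $e^{99\beta}$, so the event has probability $O(e^{-94\beta})$. Removing a rhombus treats the opposite imbalance, with the bound $O(e^{-92\beta})$. ∎

Suppose that a disc in a balanced triangulation is replaced, changing the number of cells by $O(R^2)$. We restore $N$ by filling or emptying pockets away from the disc, in all possible ways. By balance, the numbers of ways of making and of undoing this choice agree within a bounded factor. The choice affects neither the energy nor any of the features used below to recognise the disc.

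Define the *weight* of a family of marked configurations to be the expected number of its members carried by a balanced $T$, divided by $\rho N$. Suppose that each member can be converted in at least $X$ ways into a triangulation with a marked defect, lowering the energy by at least $\Delta$. Suppose also that each result arises in at most $Y$ ways. Since $\langle k\rangle=O(\rho N)$,

$$\text{weight}=O(\rho^{\Delta}\,Y/X).\tag{11}$$

## 4 Defect Motion

We need two kinds of frame containing a dimer, and bounds on the activity at the boundary of a frame.

**Emitted frames.** Consider an empty frame with centre $i$. Let $b_0,b_1,\dots$ and $t_0,t_1,\dots$ be adjacent rows, joined by the edges $b_jt_j$ and $t_jb_{j+1}$. Take $i=b_0$ for a pentagon and $i=t_0$ for a heptagon. Flip $t_0b_1,\ t_1b_2,\dots,t_{m-1}b_m$ in turn.

The first flip costs energy 2 and the rest cost nothing. Cell $i$ becomes a hexagon, its charge passes to the other of $b_0,t_0$, and a dimer sits at $(b_m,t_m)$. We call the result an *emitted* frame of depth $m$ belonging to $i$. By (1), every flip with $\Delta E=2$ inside an empty frame begins such a sequence.

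For $m\ge2$, the displaced defect is adjacent to neither end of the dimer, and is not opposite its pentagon across an edge. The only active edges away from the boundary are therefore the two *glides*, $m\to m\pm1$. For $m=1$ there are three. One undoes the emission, and the other two continue along the two strips that begin with the same flip.

**Loaded frames.** Suppose that a unit defect is joined to a dimer by a long segment, with no other defect nearby. Let $\gamma$ surround the segment at a large but bounded distance. The holonomy of a dimer is a unit translation, so that of $\gamma$ is a rotation about a lattice point adjacent to the defect. Thus $\gamma$ is also a closed path around the apex of $\Lambda_\sigma$, and the two discs which it bounds may be exchanged.

In this way a dimer can be inserted into $\Lambda_\sigma$, or removed, at any position outside a bounded core and in any of six orientations. Only a bounded neighbourhood of the segment changes.

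A *loaded* frame is $D_r$ with such a dimer inserted, at least a large fixed distance from the boundary. Its centre is the remaining unit defect. Its only active edges away from the boundary are two glides, each moving the dimer by at most 2. If the dimer is within bounded distance of the boundary, the frame contains an empty frame of size $r-O(1)$ with the same centre.

A frame is *quiet* if none of its edges is a flipper. Reducing the size of an empty frame by one always makes it quiet.

**Refilling a frame.** Let $e$ be an active edge of an empty frame of size $R\le r\le2R$. Its helpful charges lie on the boundary, or at the apex of the outer triangle on $e$. Select one or two helpful cells, attaching that outer triangle to the disc if its apex is selected. At each selected cell, change the inner angle by $60^\circ\tau$, where $\tau$ is the sign of the charge. This removes one unit of that charge. Put $p=|\sum\tau|$.

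**Lemma 3.** *The modified boundary has at least $cR^{2p}$ fillings with exactly $p+1$ interior defects, all of unit charge. Each gives an admissible triangulation and changes the number of cells by $O(R^2)$. The original frame and edge are determined, up to boundedly many choices, by one marked new defect and a lattice vector of length $O(R)$.*

*Proof.* Near $e$ the boundary originally uses directions spanning at most $60^\circ$. Two angle changes increase the span to at most $180^\circ$. When the outer triangle is attached, its apex has $\tau=1$ and the span is at most $120^\circ$. All inner angles remain between $60^\circ$ and $300^\circ$. The modified boundary therefore develops near $e$ to a simple curve.

Cut the boundary at a vertex near $e$, which we call the *tip*, and develop it. On the scale $R$ we see the convex polygon cut along a radius. Let $g_0$ be the holonomy, which carries one end of the developed boundary to the other.

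Fix a small $\eta>0$. If $p\ge1$, go a distance $\eta R$ from the first end, in the direction of the radius turned by $30^\circ\sum\tau$. A positive turn is the one that enlarges the polygon. Let $a_1$ be any lattice point within $\eta^2R$ of the point reached. If $p=2$, continue for a distance $\eta R$ in the direction turned by $30^\circ\tau$, and choose $a_2$ in the same way. There are at least $cR^{2p}$ choices.

Let $g_j$ be $g_{j-1}$ composed with the $60^\circ$ rotation about $a_j$ that accounts for a charge $\tau$. Then $g_p$ rotates by $(6-\sigma)60^\circ$. Its fixed point $o$ is a lattice point, within $O(\eta R)$ of the old centre, and within bounded distance of it if $p=0$.

Take the path from the tip through the $a_j$ to $o$, together with the images of its successive segments under $g_0,\dots,g_p$. Both paths leave the boundary at an inner angle exceeding $10^\circ$, since $73^\circ-60^\circ>10^\circ$. If necessary, bend a bounded initial portion to keep it inside the simple curve near $e$. For small $\eta$ the two paths and the boundary enclose an immersed polygon.

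Glue the paths by the $g_j$. These are lattice isometries, so the disc is triangulated. It has charge $\tau$ at each $a_j$ and charge $\sigma$ at $o$, and these defects are at distance at least $cR$ from one another and from the boundary.

The filling has no loops. The only boundary vertex that can coincide in $T$ with another is the attached apex. Its inner angle is now $120^\circ$, and its single inner edge ends at an interior vertex. Boundary degrees move towards 6. The result is therefore admissible.

To reverse the construction, mark $a_1$ (or $o$ if $p=0$) and give the vector from it to the tip. The next defect along the path is reached by a segment of length $O(R)$ with a flat neighbourhood of width $cR$. There are only boundedly many such segments, since their vectors must be $cR$ apart. The path determines $g_0$. Together with bounded data describing the angle changes, this locates the old centre, and hence gives $r$ and the position of $e$. We can then retrace the boundary and restore $D_r$. ∎

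By (1), every active edge of an empty frame belongs to one of the three classes in the next lemma. We call the frame *maximal* if $T$ has no quiet loaded frame with the same centre, with size in $(r,2R]$, and with its dimer at least $R$ from the centre.

**Lemma 4.** *Consider empty frames of sizes $R\le r\le2R$ with a marked active edge $e$.*

*(a) Those in which a helpful charge has modulus at least 2 have weight $O(\rho^2)$.*

*(b) Those with helpful charges $+1$ and $-1$ have weight $O(\rho^2R^2)$. The maximal ones have weight $O(\rho^2R)$.*

*(c) Those in which $e$ is a flipper have weight $O(R^{-2})$. The weight is $O(R^{-3})$ if there is also an active edge $e'$, not in the frame, whose quadrilateral shares a vertex with that of $e$.*

*In particular, the total weight is $O(R^{-2})$.*

*Proof.* Apply Lemma 3 and (11), with $Y=O(R^2)$.

- In (a), remove one unit from the large charge. Then $p=1$ and $\Delta\ge2$.
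- In (b), remove both charges. Then $p=0$ and $\Delta=2$.
- In (c), remove both charges. Then $p=2$ and $\Delta=0$.

This gives the unrestricted bounds, and their sum is $O(R^{-2})$ because $\rho^2R^4\le1$. For the two refinements we show that $Y=O(R)$.

In (b), the refilled triangulation has an empty frame of size $r-O(1)$ about the marked defect. Suppose it also had one of size $r+K\le2R$, with $K$ large. In $T$ the disc with the same boundary would be a loaded frame, and reducing its size by one would make it quiet. This contradicts maximality. The refilled triangulation thus determines $r$ up to a bounded error, leaving $O(R)$ positions for $e$.

In (c), we claim that after refilling, a ball of some fixed radius about the tip is not an embedded flat disc. If $e'$ has a helpful charge on a third cell, that charge is still present. Otherwise $e'$ uses the same two charges as $e$.

- Two heptagons are then joined by both $e$ and $e'$, and both edges survive refilling.
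- Two pentagons are then opposite across both $e$ and $e'$. They are the boundary neighbours of a vertex with inner angle $120^\circ$, so after refilling they are still opposite across two distinct edges.

Neither arrangement occurs in a flat disc, which proves the claim.

On the other hand, the filling contains an embedded flat triangle of opening $20^\circ$, with its apex within bounded distance of the tip and its axis running to $a_1$. Divide the directions at $a_1$ into boundedly many narrow ranges, and choose a lattice vector $u$ in each. Suppose that two possible tips in one range differed by a large multiple of $u$. The ball about the nearer tip would lie inside the flat triangle of the farther one, contradicting the claim. Each lattice line parallel to $u$ therefore carries boundedly many possible tips, and there are $O(R)$ such lines. ∎

## 5 Relaxation Dynamics

We prove the lower bound by constructing a slow observable close to $q$. It remembers the emitting cell while a dimer is nearby, and it ignores dimers that merely pass.

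Put $M=\lfloor R/4\rfloor$. For a cell $i$, assign a value $\psi$ to three kinds of frame:

| Frame | Value of $\psi$ |
|---|---|
| Empty, with centre $i$ | $1$ |
| Emitted from $i$, with depth $m\le M$ | $1-m/M$ |
| Loaded, with centre $i$ | $\min(1,\ell/M)$ |

Here $\ell$ is the least number of glides that brings the dimer into the core, computed in the infinite cone, with $\ell=\infty$ if none does. Only $O(R)$ positions and orientations have $\ell\le M$. Also $\psi=1$ whenever a loaded dimer is at least $R$ from the centre. Define

$$f_i^\sigma=\max\ \min\big(r/R-1,\ \psi\big),\qquad F_i=f_i^+-f_i^- .\tag{12}$$

The maximum is over quiet frames of these kinds with sign $\sigma$ and size $R\le r\le2R$. It is zero if there are none.

Whenever $f_i^\sigma>0$, choose a frame attaining the maximum. The chosen empty frames have weight $O(1)$. By (11), emitted frames of a given depth have weight $O(\rho^2)$, as do loaded frames with a given dimer position. All non-empty chosen frames together have weight $O(\rho^2R^2)$.

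If $i$ is the centre of an empty frame of size $2R+1$, then $F_i=q_i$. If $q_i=0$, then $F_i$ vanishes unless $i$ has an emitted frame. Proposition 1 and Lemma 2 therefore give

$$\|F-q\|^2=o(\rho N),\qquad\|q\|^2\ge c\rho N .\tag{13}$$

We now bound $\mathcal D(f^\sigma)/(\rho N)$. By detailed balance it is enough to count flips that decrease $f_i^\sigma$. Each contributes its weight, times its rate, times the square of the decrease. There are three classes, according to the position of the flipped edge relative to the chosen frame.

**Frame edges whose quadrilaterals avoid the boundary.** There are $O(R^2)$ edges with $\Delta E\ge4$, and they contribute $O(\rho^4R^2)$.

There are boundedly many with $\Delta E=2$. In an empty frame they are emissions, which decrease $f_i^\sigma$ by at most $1/M$ and contribute $O(\rho^2/R^2)$. In the other frames they contribute $O(\rho^2\cdot\rho^2R^2)$.

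The active edges of an emitted frame decrease $f_i^\sigma$ by at most $1/M$. Their total weight is $O(\rho^2R)$.

A glide in a loaded frame can decrease $f_i^\sigma$ in only two circumstances.

- If $\ell\le M$, the decrease is at most $1/M$, and there are $O(R)$ positions.
- If the dimer moves too close to the boundary, we pass to an empty frame of size $r-O(1)$, losing $O(1/R)$. Here $\psi=1$, so the chosen frame is the largest quiet one with this dimer. The triangulation with the dimer removed therefore determines $r$ up to a bounded error. Again there are $O(R)$ positions.

The active edges thus contribute $O(\rho^2R\cdot R^{-2})=O(\rho^2/R)$.

**Other frame edges.** There are $O(R)$ of these. After any such flip, shrinking the frame by a bounded amount restores a quiet frame with the same $\psi$. If a loaded dimer is near the boundary, we use an empty frame inside it. The decrease is therefore $O(1/R)$. This also holds if the size falls below $R$, since $f_i^\sigma$ was then already $O(1/R)$.

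Inactive edges have rate at most $\rho^2$ and contribute $O(\rho^2/R)$.

An active edge is not a flipper, because the frame is quiet. A chosen empty frame is maximal, by (12). Parts (a) and (b) of Lemma 4 give weight $O(\rho^2R)$, and hence a contribution $O(\rho^2/R)$.

For a non-empty frame, remove its dimer or undo its emission while making the replacement of Lemma 3. The weight is at most

$$O(\rho^2R^2)\cdot O(R^{-2})=O(\rho^2),\tag{14}$$

and the contribution is $O(\rho^2/R^2)$.

**Edges outside the frame.** The frame survives the flip of such an edge $e'$. The value of $f_i^\sigma$ can fall only if a frame edge $e$ becomes a flipper. Shrinking the frame again limits the decrease to $O(1/R)$.

By detailed balance, we may count these transitions from the state after the flip. The quadrilaterals of $e$ and $e'$ share a vertex. The vertices of a flipper have degree at most 7, so there are boundedly many $e'$ for each $e$.

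If $e'$ is inactive in that state, its rate is at most $\rho^2$ and the total weight is $O(R^{-2})$. If it is active, Lemma 4(c) gives weight $O(R^{-3})$ for empty frames, while (14) applies to the others. This class contributes $O(R^{-5})$.

In each class there are $O(R^2)$ relevant flips per cell, so Lemma 2 makes the unbalanced triangulations negligible. Since $\rho\le R^{-2}$, adding the contributions gives

$$\mathcal D(F)\le KR^{-5}\rho N .\tag{15}$$

Because $0\le P\le1$, the operator $1-P^{Nt}$ is non-negative, and is bounded above by both $1$ and $Nt(1-P)$. The triangle inequality for its quadratic form gives

$$\|q\|\sqrt{1-C(t)}\le\|q-F\|+\sqrt{t\,\mathcal D(F)} .$$

Together with (13) and (15), this proves (4).

We turn to the upper bound. A unit defect can exchange places with a neighbouring hexagon at an energy cost of at most 4, leaving the unlabelled triangulation unchanged.

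Let $i$ have degree $n\in\{5,7\}$ and be the centre of an empty frame of size 2. Let $j$ be a neighbour. The pair is surrounded by a ring of $n+2$ distinct cells. Describe its position by $(s,s')$, meaning that $i$ touches ring cells $s,\dots,s'$ and that cells $s$ and $s'$ also touch $j$. Initially $(s,s')=(0,n-2)$.

One flip advances either $s$ or $s'$ by one. Advance them alternately, beginning with $s'$ if $n=5$ and with $s$ if $n=7$. After $n+2$ flips we reach $(n-2,n+2)$, which is the original triangulation with $i$ and $j$ exchanged.

Throughout, the pair has degrees $n$ and 6 in some order. On the ring, the two current common neighbours have gained an edge and the two original ones have lost an edge. The excess energy is at most 4, and every flip is admissible.

Put $g=P^{Nt}q$. The spectral theorem gives

$$\mathcal D(g)\le\|q\|^2/t,\qquad\|g\|^2=C(2t)\|q\|^2\le C(t)\|q\|^2 .$$

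The dynamics commutes with relabelling, so $g_i$ after the exchange equals $g_j$ before it. Apply Cauchy-Schwarz along the exchange path. For each $i$, a given flip belongs to boundedly many paths, and its equilibrium flux in (2) is at least $ce^{-4\beta}$ times the probability of the initial state. Writing $S$ for the set of centres of empty frames of size 2, we obtain

$$\Big\langle\sum_{i\in S}\sum_{j\sim i}(g_i-g_j)^2\Big\rangle\le Ke^{4\beta}\|q\|^2/t .\tag{16}$$

Let $\bar g_i$ be the mean of $g$ over $i$ and its neighbours. For $i\in S$ these sets are disjoint and have at least six cells, so

$$\sum_{i\in S}\bar g_i^{\,2}\le\frac16\sum_jg_j^2 .$$

By Proposition 1, the defects outside $S$ carry a fraction $o(1)$ of $\|q\|^2$. In $(q,g)$, discard them and replace $g_i$ by $\bar g_i$, using (16) for the error. Then

$$C(t)\le\sqrt{C(t)/6}+o(1)+K(e^{4\beta}/t)^{1/2}.$$

The inequality $\sqrt{C/6}\le C/2+1/12$ gives (5). Since $1/6<e^{-1}<1$, the bounds (6) follow. ∎

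## 6 Concluding remarks

We have shown that at low temperature the relaxation time of the topological froth is bounded independently of system size, and lies between two Arrhenius laws with activation energies $5/2-o(1)$ and $4$. A divergence at positive temperature cannot therefore describe the thermodynamic limit. The law $t_r\sim e^{2\beta}$ also fails for the equilibrium charge correlation. Moreover, (4) forces the plateau height to tend to one as $\beta\to\infty$, so the fitted height 0.86 of [2] cannot be independent of temperature.

The fitted activation energy 2.85 lies within our bounds, although these are asymptotic and make no quantitative claim for $\beta\le4$. We have not proved that $\beta^{-1}\log t_r$ converges.

The one-dimensional picture of [6] suggests that the limit is 3. A dimer is emitted at rate $e^{-2\beta}$, should travel about $e^{\beta}$ steps before meeting another defect, and gets that far before returning with probability of order $e^{-\beta}$. This argument is heuristic. Our proof follows the dimer only across the flat neighbourhood of its source, of radius about $e^{\beta/2}$. Going further would require control of glide lines that cross themselves and one another many times.
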